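\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=28mm,right=28mm,top=26mm,bottom=26mm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\Mi}{M^{\mathrm{int}}}
\newcommand{\Mji}[1]{M_{#1}^{\mathrm{int}}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\divg}{\operatorname{div}}
\newcommand{\Egam}{C_c^\infty(\Gamma)}
\newcommand{\para}[1]{\vspace{3mm}\noindent\textbf{#1.}}

\title[The analytic Calder\'on problem with a potential]{A short proof of uniqueness in the analytic anisotropic Calder\'on problem with a potential}
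\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
C\^arstea, Liimatainen, Lin and Trad showed that, in dimension at least three, measurements for $\Delta_g+q$ on one boundary patch determine a compact real analytic manifold, its metric and the potential, up to a diffeomorphism and a conformal gauge. We give a short proof of their theorem. A conformal map found near the boundary is continued by the exponential map. If it carried an interior point to the boundary, its inverse would collapse a piece of the boundary to a point, and this contradicts Holmgren's theorem. The proof needs no Runge approximation, prescribed jets, quotient coordinates or curvature.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the simultaneous recovery of an analytic metric and an analytic potential from measurements on part of the boundary. Uniqueness up to the natural gauge is the main theorem of \cite{CLLT}. We prove the same statement by a shorter and more elementary argument.

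\subsection{The boundary value problem}
Throughout, $(M,g)$ is a compact connected Riemannian manifold of dimension $n\geq3$ with nonempty boundary. Functions are real-valued, and analytic means real analytic. For a smooth potential $q$ we put
\[
 L_{g,q}=\Delta_g+q,\qquad \Delta_g=-\divg_g\grad_g,
\]
and we suppose that zero is not a Dirichlet eigenvalue of this operator. Each $f\in C^\infty(\p M)$ is then the boundary value of exactly one solution $u_f\in C^\infty(M)$ of $L_{g,q}u=0$. With $\nu$ the outward unit normal, the Dirichlet-to-Neumann (DN) map is $\Lambda_{g,q}f=\p_\nu u_f|_{\p M}$. Given a nonempty open set $\Gamma\subset\p M$, we write
\[
 \Lambda^\Gamma_{g,q}f=(\Lambda_{g,q}f)|_\Gamma\quad\text{for }f\in\Egam,
 \qquad M^\Gamma=\Mi\cup\Gamma.
\]

\subsection{The gauge and the main result}
Let $\beta=2/(n-2)$. A smooth function $c>0$ transforms the coefficients $(g,q)$ into
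\begin{equation}\label{eq:gauge}
 \wt g=c^{2\beta}g,\qquad \wt q=c^{-1-2\beta}L_{g,q}c,
\end{equation}
and a solution $u$ into $u/c$. The measurements on $\Gamma$ do not detect this change if $c=1$ and $\p_\nu c=0$ there. Apart from diffeomorphisms, it is the only ambiguity.

\begin{thm}[{\cite[Theorem~1.1]{CLLT}}]\label{thm:main}
For $j=1,2$, let $M_j$ be a compact connected analytic manifold with boundary, of dimension $n\geq3$, and let the two boundaries be identified by an analytic diffeomorphism. Let the metric $g_j$ and the potential $q_j$ be analytic up to the boundary, with zero not a Dirichlet eigenvalue of $L_{g_j,q_j}$. Suppose that $\Lambda^\Gamma_{g_1,q_1}=\Lambda^\Gamma_{g_2,q_2}$ for a nonempty open subset $\Gamma$ of the boundary. Then there is a unique pair consisting of an analytic diffeomorphism $J:M_1^\Gamma\to M_2^\Gamma$ and a positive analytic function $c$ on $M_1^\Gamma$ such that
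\begin{gather}
 J|_\Gamma=\Id,\qquad c|_\Gamma=1,\qquad \p_\nu c|_\Gamma=0,\label{eq:normalization}\\
 J^*g_2=c^{2\beta}g_1,\qquad J^*q_2=c^{-1-2\beta}L_{g_1,q_1}c.\label{eq:coefficients}
\end{gather}
This pair relates the solutions $u^j_f$ of the two Dirichlet problems by
\begin{equation}\label{eq:solutions}
 u^1_f=c\,(u^2_f\circ J)\quad\text{on }M_1^\Gamma,\qquad f\in\Egam.
\end{equation}
\end{thm}

\subsection{Relation to earlier work}
The problem goes back to Calder\'on \cite{Calderon}. For analytic metrics and $q=0$, Lee and Uhlmann \cite{LeeUhlmann} determined the metric near the boundary and continued the resulting local isometry under geometric and topological assumptions. Lassas and Uhlmann \cite{LassasUhlmann} removed these assumptions by using Green functions to tell points apart; see also \cite{LTU}. Lassas, Liimatainen and Salo recast the continuation in terms of the Poisson embedding, which records the values of all $u_f$ at a point \cite{LLSPoisson}. They also treated the conformal Laplacian with full data \cite{LLSConformal}.

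Theorem~\ref{thm:main} is due to C\^arstea, Liimatainen, Lin and Trad \cite{CLLT}. Its main difficulty is that $c$ might blow up during the continuation, while $J$ runs into the unobserved boundary, where every $u_f^2$ vanishes. Their proof constructs local solutions with prescribed second-order jets and makes them global by Runge approximation. The jets give coordinates formed from quotients of solutions, and they recover the coefficients from \eqref{eq:solutions}. Blow-up is then excluded by finding a solution with a simple zero at a given boundary point and computing sectional curvatures near that point. The present proof needs none of these steps.

Uniqueness is now known even for smooth coefficients: see \cite{OpenAI} for $q=0$, and C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU} for electric and magnetic potentials. These stronger theorems require a much longer analysis of mixed Green kernels, and we do not use them.

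No result of \cite{CLLT} is assumed below, but several of its ideas are kept. They are the removal of the potential near the boundary by a gauge that solves the equation, the invariance of the metrics $|u_f|^{2\beta}g$ (used there for the curvature argument), and the scheme of extending \eqref{eq:solutions} to a maximal open set, which adapts \cite{LLSPoisson}. Our deductions of surjectivity and uniqueness also follow \cite{CLLT}. Separation of points by the poles of Green functions comes from \cite{LassasUhlmann,LTU}. Continuation of analytic isometries by the exponential map is classical; see Myers \cite{Myers} and \cite[Chapter~VI, \S6]{KN}. Lemma~\ref{lem:jets} is essentially the boundary determination of \cite{LeeUhlmann}, and we include a proof arranged in the manner of layer stripping \cite{SCII}. What we add is the collapsing argument of Lemma~\ref{lem:boundary}. With it, the continuation requires control of solutions only through their values at two interior points.

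\subsection{Outline of the proof}
Boundary determination gives a pair $(J,c)$ near each point of $\Gamma$. We continue the identity $J^*g_2=c^{2\beta}g_1$ together with \eqref{eq:solutions}, so that the metric never has to be recovered afterwards. Since solution values separate points, all local continuations agree. The two identities make $J$ an isometry between the metrics $|u_f^j|^{2\beta}g_j$. Hence the exponential map extends $J$ to any interior point $x$ at which it has an interior limit.

Suppose instead that the limit lies on $\p M_2$, and let $t$ be a boundary defining function. By \eqref{eq:solutions} we have $1/c=O(t)$, so the derivative of $J^{-1}$ is $O(t^\beta)$. It follows that $J^{-1}$ is defined on a half-ball and collapses its flat side to $x$. If $u_f^1(x)=0$, then $u_f^2=O(t^{1+\beta})$, and Holmgren's theorem forces $f=0$. This is absurd, since $u^1_f(x)=0$ is a single linear condition on $f$.

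We use the following standard facts about the direct problem. In (A) and (B) the coefficients are analytic on the set considered.
\begin{enumerate}
\item[(A)] \emph{Cauchy--Kovalevskaya theorem} \cite[Section~9.4]{Hormander}. Near any boundary point, $L_{g,q}a=0$ has an analytic solution with $a=1$ and $\p_\nu a=0$ on the boundary.

\item[(B)] \emph{Interior analyticity and Holmgren's theorem} \cite[Section~8.6]{Hormander}. Let $u$ be a smooth solution of $L_{g,q}u=0$ on a connected open set $U\subset M$. Then $u$ is analytic in $U\cap\Mi$. If $u=\p_\nu u=0$ on a nonempty open subset of $U\cap\p M$, then $u=0$ on $U$.

\item[(C)] \emph{Green function.} For $x\in\Mi$ there is $G_x\in L^1(M)\cap C^\infty(M\setminus\{x\})$ with $L_{g,q}G_x=\delta_x$ and $G_x|_{\p M}=0$. Green's formula gives $u_f(x)=-\int_{\p M}f\,\p_\nu G_x\,dS$.

\item[(D)] \emph{Symbol of the DN map} (\cite[Section~1]{LeeUhlmann}; with a potential, \cite[Section~8]{DKSU}). In boundary normal coordinates $(x',t)$, write $g=dt^2+h(t)$ and $\rho=(\det h)^{1/2}$. There is a smooth family $A(t)$ of classical pseudodifferential operators of order one in $x'$, with principal symbol $|\xi|_{h(t)}$, such that, modulo smoothing operators,
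\[
 A(0)=\Lambda_{g,q},\qquad A^2-\p_tA-\rho^{-1}(\p_t\rho)A=\Delta_{h(t)}+q.
\]
The second identity is the usual factorization $L_{g,q}=-(\p_t+\rho^{-1}\p_t\rho-A)(\p_t+A)$.
\end{enumerate}

\para{Organization of the paper} The pair $(J,c)$ is constructed near $\Gamma$ in Section~\ref{sec:boundary}. Section~\ref{sec:identifications} shows that local pairs fit together, and Section~\ref{sec:global} shows that they cover the manifolds.

\section{Boundary determination}\label{sec:boundary}

\subsection{Conformal covariance}
Let $(\wt g,\wt q)$ be as in \eqref{eq:gauge}. Since $(\det\wt g)^{1/2}=c^{2+2\beta}(\det g)^{1/2}$, we have
\[
 \Delta_{\wt g}v=-c^{-2-2\beta}\divg_g(c^2\grad_gv)
 =c^{-1-2\beta}\bigl(\Delta_g(cv)-v\Delta_gc\bigr).
\]
Adding $\wt qv$ to both sides gives the well-known identity
\begin{equation}\label{eq:covariance}
 L_{\wt g,\wt q}\,v=c^{-1-2\beta}L_{g,q}(cv).
\end{equation}

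\subsection{Determination near the boundary}
We first treat potentials that vanish near the point considered, and then reduce to that case.

\begin{lem}\label{lem:jets}
Let two smooth pairs $(g_j,q_j)$ have the same DN map on $\Gamma$, and let both potentials vanish near $z\in\Gamma$. Write $g_j=dt^2+h_j(t)$ in boundary normal coordinates built on one chart of $\Gamma$ at $z$. Then $h_1$ and $h_2$ have the same Taylor series at $z$.
\end{lem}

\begin{proof}
We work modulo smoothing operators, on a fixed coordinate neighborhood where the potentials vanish. For either metric put $N=\rho A$. By (D),
\begin{equation}\label{eq:riccati}
 \p_tN=N\rho^{-1}N-\rho\Delta_h.
\end{equation}
The square of the principal symbol of $N$ is the quadratic form with matrix $H=(\det h)h^{-1}$. As $\det H=(\det h)^{n-2}$ and $n\geq3$,
\begin{equation}\label{eq:h}
 h=(\det H)^{1/(n-2)}H^{-1}.
\end{equation}
The operators $A_1(0)$ and $A_2(0)$ agree by hypothesis. Their principal symbols give $h_1(0)=h_2(0)$, and so $N_1(0)=N_2(0)$. Suppose that the $t$-derivatives of $(h_1,N_1)$ and $(h_2,N_2)$ agree on $\{t=0\}$ up to order $m$. The right side of \eqref{eq:riccati} contains no $t$-derivative. Differentiating it $m$ times therefore gives $\p_t^{m+1}N_1(0)=\p_t^{m+1}N_2(0)$. Taking principal symbols, we see that $H_1$ and $H_2$ agree up to order $m+1$, and by \eqref{eq:h} so do $h_1$ and $h_2$. By induction all $t$-derivatives agree on $\{t=0\}$, and we may then differentiate in $x'$.
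\end{proof}

From now on the hypotheses of Theorem~\ref{thm:main} are in force.

\begin{lem}\label{lem:local}
Each $z\in\Gamma$ has open neighborhoods $U_j\subset M_j^\Gamma$, with an analytic diffeomorphism $F:U_1\to U_2$ and an analytic function $c_F>0$ on $U_1$, such that
\[
 F^*g_2=c_F^{2\beta}g_1,\qquad u_f^1=c_F\,(u_f^2\circ F)\quad\text{for all }f\in\Egam.
\]
On $U_1\cap\Gamma$ we have $F=\Id$, $c_F=1$ and $dc_F=0$.
\end{lem}

\begin{proof}
Let $a_j$ be the local solution of $L_{g_j,q_j}a_j=0$ at $z$ given by (A). Take a cutoff $0\leq\chi_j\leq1$ that equals one near $z$ and is supported where $a_j>0$, and put $c_j=1+\chi_j(a_j-1)$. This function is smooth and positive on $M_j$, with $c_j=1$ and $dc_j=0$ at every boundary point.

Let $(\wt g_j,\wt q_j)$ be the transform \eqref{eq:gauge} of $(g_j,q_j)$ by $c_j$. By \eqref{eq:covariance}, its Dirichlet problem has the unique solution $u_f^j/c_j$, which has the same Cauchy data as $u_f^j$. So the transformed pairs also have equal DN maps on $\Gamma$. Near $z$, the potential $\wt q_j$ vanishes and $\wt g_j$ is analytic. The boundary normal coordinates of $\wt g_j$, built on a common analytic chart of $\Gamma$, are then analytic too. By Lemma~\ref{lem:jets}, the coordinate expressions of $\wt g_1$ and $\wt g_2$ coincide on a small half-ball.

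Let $F:U_1\to U_2$ be the identity map of this half-ball, read in the two charts. Then $F^*\wt g_2=\wt g_1$. For every $f\in\Egam$, the function $u_f^1/c_1-(u_f^2/c_2)\circ F$ is $\wt g_1$-harmonic on $U_1$ and has zero Cauchy data on $U_1\cap\Gamma$. It vanishes by (B). Hence $c_F=c_1/(c_2\circ F)$ has the required properties.
\end{proof}

\section{Scaled identifications}\label{sec:identifications}

The next lemma applies to either manifold. It says that the Poisson embedding separates interior points even up to a scalar factor.

\begin{lem}\label{lem:separation}
Let $\Sigma\subset\p M$ be open and nonempty, and let $x\neq x'$ be interior points. Then $u_f(x)=1$ and $u_f(x')=0$ for some $f\in C_c^\infty(\Sigma)$.
\end{lem}

\begin{proof}
Otherwise $u_f(x')=0$ implies $u_f(x)=0$, so there is $\lambda\in\R$ with $u_f(x)=\lambda u_f(x')$ for all $f\in C_c^\infty(\Sigma)$. By (C), the integrable function $G_x-\lambda G_{x'}$ has zero Cauchy data on $\Sigma$. By (B), it vanishes on the connected set $M\setminus\{x,x'\}$. Applying $L_{g,q}$ gives $\delta_x=\lambda\delta_{x'}$, which is false.
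\end{proof}

\begin{definition}
An \emph{identification} $(B,J,c)$ from $M_1$ to $M_2$ consists of an open set $B\subset\Mji1$, not necessarily connected, an analytic map $J:B\to\Mji2$ and an analytic function $c>0$ on $B$, such that
\begin{equation}\label{eq:identification}
 J^*g_2=c^{2\beta}g_1,\qquad u_f^1=c\,(u_f^2\circ J)\quad\text{for all }f\in\Egam.
\end{equation}
\end{definition}

\begin{lem}\label{lem:gluing}
Any two identifications agree where both are defined. In every identification, $J$ is an analytic diffeomorphism onto an open set, and $(J(B),J^{-1},1/(c\circ J^{-1}))$ is an identification from $M_2$ to $M_1$.
\end{lem}

\begin{proof}
If $(J,c)$ and $(J',c')$ are defined at $x$, then $c(x)u_f^2(J(x))=c'(x)u_f^2(J'(x))$ for all $f\in\Egam$. Lemma~\ref{lem:separation} gives first $J(x)=J'(x)$ and then $c(x)=c'(x)$. Similarly, $J(x)=J(x')$ implies $u_f^1(x)/c(x)=u_f^1(x')/c(x')$ for all $f$, and so $x=x'$. Thus $J$ is injective. Its differential is invertible by the first identity in \eqref{eq:identification}. The last assertion follows by composing \eqref{eq:identification} with $J^{-1}$.
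\end{proof}

\section{Global continuation}\label{sec:global}

By Lemma~\ref{lem:gluing}, the union of all identifications from $M_1$ to $M_2$ is again an identification. In this section $(B,J,c)$ denotes this largest one. Lemma~\ref{lem:local} shows that $B$ is not empty. The next two lemmas will show that it is closed in $\Mji1$.

\subsection{Continuation by the exponential map}

\begin{lem}\label{lem:interior}
Let $x_k\in B$, and suppose that $x_k\to x\in\Mji1$ and $y_k=J(x_k)\to y\in\Mji2$. Then $x\in B$ and $J(x)=y$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:separation}, each of the conditions $u_f^1(x)=0$ and $u_f^2(y)=0$ defines a proper subspace of $\Egam$. Choose $f_0$ outside both subspaces, and interior neighborhoods $V_1$ of $x$ and $V_2$ of $y$ such that $u^j_{f_0}$ has no zero in $V_j$. Then
\[
 \wh g_j=|u^j_{f_0}|^{2\beta}g_j
\]
is an analytic metric on $V_j$. For large $k$, \eqref{eq:identification} gives $J^*\wh g_2=\wh g_1$ near $x_k$.

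Since $x_k\to x$ and $y_k\to y$, there is $r>0$ such that, for all large $k$, the exponential maps of $(V_1,\wh g_1)$ at $x_k$ and of $(V_2,\wh g_2)$ at $y_k$ are analytic diffeomorphisms on the tangent balls of radius $r$. Fix such a $k$ for which the geodesic ball $V$ of radius $r$ about $x_k$ contains $x$. On $V$ define
\[
 J'=\exp_{y_k}\circ\,DJ_{x_k}\circ\exp_{x_k}^{-1},
 \qquad c'=\frac{|u^1_{f_0}|}{|u^2_{f_0}\circ J'|}.
\]
Both are analytic. They equal $J$ and $c$ near $x_k$, because an isometry commutes with the exponential maps. So $(J',c')$ satisfies \eqref{eq:identification} near $x_k$. All terms in \eqref{eq:identification} are analytic on the connected set $V$, by (B), and the identities therefore hold throughout $V$. Thus $(V,J',c')$ is an identification, and $x\in V\subset B$. Continuity gives $J(x)=y$.
\end{proof}

\subsection{Exclusion of boundary limits}

\begin{lem}\label{lem:boundary}
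There is no sequence $x_k\in B$ with $x_k\to x\in\Mji1$ and $y_k=J(x_k)\to y\in\p M_2$.
\end{lem}

\begin{proof}
Suppose there is one. Write $K=J^{-1}$, and let $d$ be the distance in $(M_1,g_1)$.

\emph{Step 1: $K$ contracts near the boundary.} Lemma~\ref{lem:separation} provides $f_0\in C_c^\infty(\Gamma\setminus\{y\})$ with $u^1_{f_0}(x)=2$. Let $D\subset\Mji1$ be an open ball about $x$, of radius $3r$, on which $u^1_{f_0}>1$. Put $W=J(B\cap D)$, an open subset of $\Mji2$. By \eqref{eq:identification},
\[
 \frac1{c\circ K}=\frac{u^2_{f_0}}{u^1_{f_0}\circ K}\leq|u^2_{f_0}|,
 \qquad K^*g_1=(c\circ K)^{-2\beta}g_2\qquad\text{on }W.
\]
Take a boundary chart $z=(z',t)$ of $M_2$ centered at $y$, and let $\Omega=\{|z|<\varepsilon,\ t>0\}$. Since $f_0$ vanishes near $y$, we have $u^2_{f_0}=O(t)$ there. Hence there is a constant $C$, the same for all small $\varepsilon$, such that
\begin{equation}\label{eq:contraction}
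 \frac1{c\circ K}\leq Ct,\qquad \|DK\|\leq Ct^\beta\qquad\text{on }\Omega\cap W.
\end{equation}
Here the norm is taken from the Euclidean metric of the chart to $g_1$. Fix $\varepsilon$ so small that $2C\varepsilon^{1+\beta}<r$.

\emph{Step 2: $K$ is defined on all of $\Omega$ and collapses its flat side to $x$.} Let $z\in\Omega$. Take any $k$ so large that $y_k\in\Omega$ and $d(x_k,x)<r$, and let $\gamma:[0,1]\to\Omega$ be the line segment from $y_k$ to $z$. It starts in $W$ and has length at most $2\varepsilon$. As long as $\gamma([0,s])\subset W$, integrating \eqref{eq:contraction} gives
\begin{equation}\label{eq:segment}
 d\bigl(K(\gamma(s)),x_k\bigr)\leq2C\varepsilon\max\{t(y_k),t(z)\}^\beta<r.
\end{equation}
Suppose there is a first $s_0>0$ with $\gamma(s_0)\notin W$. As $s\uparrow s_0$, the points $K(\gamma(s))$ accumulate at some $x'$ with $d(x',x)\leq2r$, so $x'\in D$. Both $x'$ and $\gamma(s_0)$ are interior points. Lemma~\ref{lem:interior} gives $x'\in B$ and $\gamma(s_0)=J(x')\in W$, a contradiction. Therefore $z\in W$, and \eqref{eq:segment} holds with $s=1$. Letting $k\to\infty$, we obtain
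\begin{equation}\label{eq:collapse}
 d(K(z),x)\leq2C\varepsilon\,t(z)^\beta\qquad\text{for all }z\in\Omega.
\end{equation}

\emph{Step 3: a nonzero solution has zero Cauchy data.} The space $\Egam$ is infinite-dimensional, so it contains some $f\neq0$ with $u^1_f(x)=0$. As $u_f^1$ is Lipschitz, \eqref{eq:collapse} gives $u^1_f\circ K=O(t^\beta)$. By \eqref{eq:identification} and \eqref{eq:contraction},
\[
 u^2_f=\frac{u^1_f\circ K}{c\circ K}=O(t^{1+\beta})\qquad\text{on }\Omega.
\]
The function $u^2_f$ is smooth up to the boundary and $\beta>0$. So $u^2_f$ and its first derivatives vanish on the flat side of $\Omega$. By (B), $u^2_f=0$ on $M_2$, which contradicts $f\neq0$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x_k\in B$ converge to $x\in\Mji1$. Since $M_2$ is compact, a subsequence of $J(x_k)$ converges. Its limit is an interior point by Lemma~\ref{lem:boundary}, so $x\in B$ by Lemma~\ref{lem:interior}. Thus $B$ is nonempty, open and closed in the connected set $\Mji1$, and $B=\Mji1$. The hypotheses are symmetric, so there is also an identification from $M_2$ to $M_1$ defined on all of $\Mji2$. By Lemma~\ref{lem:gluing} its inverse is a restriction of $J$. Hence $J$ is an analytic diffeomorphism of $\Mji1$ onto $\Mji2$.

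Extend $J$ and $c$ by setting $J=\Id$ and $c=1$ on $\Gamma$. Near each point of $\Gamma$, the extended pair coincides with the pair $(F,c_F)$ of Lemma~\ref{lem:local}, because the restriction of $(F,c_F)$ to the interior is an identification. So $J:M_1^\Gamma\to M_2^\Gamma$ is an analytic diffeomorphism and $c$ is analytic. Moreover \eqref{eq:normalization}, \eqref{eq:solutions} and the first identity in \eqref{eq:coefficients} hold.

For the potential, let $(\wt g,\wt q)$ be the transform \eqref{eq:gauge} of $(g_1,q_1)$ by $c$, and put $v_f=u_f^1/c=u_f^2\circ J$. By \eqref{eq:covariance}, $(\Delta_{\wt g}+\wt q)v_f=0$. Since $\wt g=J^*g_2$, also $(\Delta_{\wt g}+J^*q_2)v_f=0$. At each interior point some $v_f$ is nonzero, by Lemma~\ref{lem:separation}. Therefore $J^*q_2=\wt q$ in the interior, and on $\Gamma$ by continuity.

Finally, let $(J',c')$ be another pair satisfying \eqref{eq:normalization} and \eqref{eq:coefficients}. By \eqref{eq:covariance}, the function $c'\,(u_f^2\circ J')$ solves $L_{g_1,q_1}u=0$ on $M_1^\Gamma$. At points of $\Gamma$, the differential of $J'$ is a linear isometry that fixes $T\Gamma$ and preserves the inward side, so it matches the outward unit normals. This solution therefore has the Cauchy data $(f,\Lambda^\Gamma_{g_2,q_2}f)$ on $\Gamma$, which are those of $u_f^1$. By (B) it equals $u_f^1$. Thus $(\Mji1,J',c')$ is an identification, and Lemma~\ref{lem:gluing} gives $(J',c')=(J,c)$.
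\end{proof}

\end{document}
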